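\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\begin{center}
\textbf{\Large The existence problem for pluricanonical pseudonorms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
In this paper we characterize the pseudonormed spaces that come from varieties of general type, in the range of degrees where Chi and Yau proved their Torelli theorem. The characterization is geometric. It rests on one property of the K\"ahler metric whose potential is the pseudonorm.

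For a projective manifold $M$ and $m\geq 2$, the space $H^0(M,mK_M)$ carries the birationally invariant pseudonorm $\eta\mapsto\int_M|\eta|^{2/m}$. Chi and Yau \cite{CY} proposed to treat it as the periods of $M$. Extending Royden's theorem for curves \cite{Ro}, they showed that it determines a variety of general type up to birational equivalence when $m$ is large and suitable pluricanonical systems are free. This uniqueness theorem was developed further by Chi \cite{Chi}, by Antonakoudis \cite{An} using Rudin's theorem on $L^p$ isometries \cite{Ru}, and in the Stein case by Inayama \cite{In}; see the survey \cite{Yau}. The second problem of \cite{CY} is existence: which pseudonorms occur? It corresponds to the Schottky problem for curves and to the surjectivity of the period map for K3 surfaces. We know of no earlier answer, even for curves.

We start from a vector space $V$ and a continuous function $N$ on it, positive away from $0$, with $N(cv)=|c|^{2/m}N(v)$. We assume neither an integral formula nor the triangle inequality. The holomorphic differential operators with constant coefficients that kill $N$ form an ideal, which defines a projective variety $Y$. We call $N$ \emph{special} if on a Zariski open cone it is the squared Hodge norm of a section of a variation of Hodge structure, and the derivative of that section identifies the tangent bundle with the top Hodge bundle. Our results are the following.
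\smallskip

{\bf 1.~Necessity} (Theorem \ref{necessary}). The pluricanonical pseudonorms of every projective manifold are special. The ideal is prime, and $Y$ is the pluricanonical image.

{\bf 2.~Classification} (Theorem \ref{structure}). Suppose that the ideal is prime and that $V$ has enough sections vanishing to high order at a general point of $Y$. This last condition, called (CS), is modelled on the one in \cite{CY}. Then $N$ is special if and only if it is the $L^{2/m}$ pseudonorm of a complete adjoint linear system on $Y$, twisted by a variation of Hodge structure whose top Hodge bundle has rank one. So the Hodge-theoretic data of the canonical bundle formula can be produced from the K\"ahler geometry of $N$ alone.

{\bf 3.~Existence} (Theorems \ref{inequality} and \ref{main}). Let $X$ be the normalization of $Y$, of dimension $n$ and with hyperplane class $H$. Assume (CS) at all smooth points of $X$. Every special pseudonorm then satisfies
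$$mK_X\cdot H^{n-1}\leq H^n,$$
with equality exactly for the pluricanonical pseudonorms and their flat twists. Moreover, \emph{$(V,N)$ is the $m$-canonical space of a projective manifold with birational $m$-canonical map if and only if $N$ is special and $mK-H$ is effective on a desingularization of $X$.}

{\bf 4.~Royden's norms} (Theorem \ref{royden}). For $m=2$, under the hypotheses of {\bf 2}, the norms of the spaces of integrable quadratic differentials are exactly the special ones whose variation is rational of weight one. In other words, the bases of the $SL_2$ Hitchin systems are the only special K\"ahler cones of this kind.
\smallskip

The hypotheses in {\bf 3} hold for every variety of general type and all sufficiently divisible $m$. They hold in particular throughout the range of \cite[Theorem 4.1]{CY}.

The passage from a variety to its periods uses familiar ideas. Roots of pluricanonical forms are treated by cyclic covers, as in Kawamata \cite{Kaw}. That the equations of a variety kill its period integrals is basic to the tautological systems of Lian, Song and Yau \cite{LSY,LY}. Fourier transforms of $L^p$ norms are a standard tool in convex geometry \cite{Ko}. What is new here is the converse passage. It depends on Saito's theory and on the computation by Chen and Dirks \cite{CD} of the Hodge filtration on a Fourier transform.

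\section{Pseudonorms on a vector space and their K\"ahler geometry}
\subsection{The ideal $I(N)$}
Throughout, $m\geq2$ is an integer and $\beta=1-\frac1m$. The complex vector space $V$ has dimension $d\geq 2$ and coordinates $v_1,\dots,v_d$. The dual coordinates on $V^*$ are $x_1,\dots,x_d$, and $\PP$ is the space of lines in $V^*$. We write $\partial_i=\partial/\partial v_i$ and $\theta=\sum v_i\partial_i$. Elements of $V$ are also viewed as linear functions on $V^*$.

A \emph{pseudonorm} is a continuous function $N:V\to\mathbf R_{\geq0}$, vanishing only at $0$, with $N(cv)=|c|^{2/m}N(v)$. By homogeneity, in the sense of distributions,
\begin{equation}\label{euler}
\theta N=\tfrac1m N,\qquad N=m^2\sum_{i,j}v_i\bar v_j\,\partial_i\bar\partial_jN .
\end{equation}

\begin{defn}
$I(N)=\{P\in\C[x_1,\dots,x_d]\mid P(\partial_1,\dots,\partial_d)N=0\text{ as a distribution}\}$.
\end{defn}

This ideal is homogeneous. It contains no nonzero linear form, since $\partial_\xi N=0$ would make the real function $N$ constant on $\C\xi$. When $I(N)$ is prime we use the following notation. Its zero set is the cone $C\subset V^*$ over a nondegenerate variety $Y\subset\PP$ of dimension $n\geq1$. The normalization of $Y$ is $X$, and $H$ is the pullback of $\mathcal O(1)$ to $X$. Thus $V\subset H^0(X,H)$.

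\subsection{Pseudonorms given by integrals}
Fix a hermitian norm on $V^*$ and represent points of $\PP$ by unit vectors. A measure $\mu$ on $V^*\setminus0$ has \emph{degree} $2a$ if $\mu(tB)=|t|^{2a}\mu(B)$ for all $t\in\C^*$. Its \emph{angular part} is the measure $\nu$ on $\PP$ given by
$$\int g\,d\mu=\int_\PP\int_\C g(tx)|t|^{2a-2}\,dA(t)\,d\nu(x).$$
For $a>0$, $\mu$ is finite on bounded sets if and only if $\nu$ is finite.

We use the Fourier transform $\cF\mu(v)=\int e^{\langle x,v\rangle-\overline{\langle x,v\rangle}}d\mu(x)$. It turns $x_i$ into $\partial_i$ and $\partial/\partial x_i$ into $-v_i$. Since $0<\beta<1$, the transform of $|t|^{2\beta-2}$ on $\C$ is a positive multiple of $|t|^{-2\beta}$. Fubini's theorem then gives, for $\mu$ of degree $2\beta$ with finite angular part $\nu$,
\begin{equation}\label{riesz}
\cF\mu(v)=c_\beta\int_\PP|\langle x,v\rangle|^{-2\beta}\,d\nu(x),\qquad c_\beta>0 .
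\end{equation}
The right side is a locally integrable function of $v$.

\begin{lem}\label{levy}
Let $\mu$ be a positive measure of degree $-2/m$ whose angular part $\nu$ is finite and not supported in a hyperplane. Put $N_\mu(v)=\int_\PP|\langle x,v\rangle|^{2/m}d\nu(x)$. Then
$$\partial_i\bar\partial_jN_\mu=(m^2c_\beta)^{-1}\cF(x_i\bar x_j\mu),$$
and $I(N_\mu)$ is the ideal of the support of $\nu$.
\end{lem}

\begin{proof}
We have $\partial_i\bar\partial_j|\langle x,v\rangle|^{2/m}=m^{-2}x_i\bar x_j|\langle x,v\rangle|^{-2\beta}$, so the formula follows from \eqref{riesz}. If $P\in I(N_\mu)$, the formula gives $Px_i\bar x_j\mu=0$, so $P$ vanishes on the support. Conversely, if $P$ is homogeneous and $P(x)=0$, then $P(\partial)$ kills every continuous function of $\langle x,v\rangle$. Integrate over $x$.
\end{proof}

\subsection{Special pseudonorms}
By a \emph{variation} on a smooth variety we mean a complex subvariation of a polarizable variation of rational Hodge structure with quasi-unipotent monodromy at infinity. We allow its Hodge types to be renumbered by a shift. The smallest nonzero step $E$ of the Hodge filtration is the \emph{top bundle}. We always fix a polarization $Q$, that is, a flat hermitian form for which the Hodge summands are orthogonal and definite of alternating signs. We take $Q$ positive on $E$. A variation is an orthogonal sum of variations with irreducible local systems \cite[1.13]{Del}.

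\begin{defn}
A pseudonorm $N$ is \emph{special} if there are a dense Zariski open cone $U\subset V\setminus 0$, a variation $\HH$ on $U$ and a holomorphic section $\Pi$ of its top bundle $E$ such that

(1) $N=Q(\Pi,\Pi)$ on $U$;

(2) $\xi\mapsto\nabla_\xi\Pi$ is an isomorphism of $T_U$ onto $E$.
\end{defn}

We write $\partial_i$ also for $\nabla_{\partial_i}$. For special $N$ we have
\begin{equation}\label{metric}
\partial_i\bar\partial_jN=Q(\partial_i\Pi,\partial_j\Pi),\qquad \theta\Pi=\tfrac1m\Pi .
\end{equation}
For the second identity, \eqref{euler} gives $Q(\theta\Pi-\frac1m\Pi,\Pi)=0$. Applying the $\bar\partial_j$ shows that the section $\theta\Pi-\frac1m\Pi$ of $E$ is orthogonal to $E$. The first identity says that the K\"ahler metric with potential $N$ is the Hodge metric. For a pluricanonical space this is, up to a constant, the metric that Chi and Yau suggested for studying existence.

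\begin{thm}\label{necessary}
Let $M$ be a connected projective manifold with $\dim H^0(M,mK_M)\geq2$. The pseudonorm $N(v)=\int_M|v|^{2/m}$ on $V=H^0(M,mK_M)$ is special, and $I(N)$ is the ideal of the image of $\varphi_{|mK_M|}$.
\end{thm}

\begin{proof}
Let $\eta_1,\dots,\eta_d$ be an orthonormal basis of $V$. Then $N=N_\mu$, where the angular part of $\mu$ is the image under $\varphi_{|mK_M|}$ of $(\sum|\eta_i|^2)^{1/m}$. Lemma \ref{levy} gives the ideal.

Let $e=\dim M$. Consider the family of cyclic covers
$$\{(\zeta,v)\in K_M\times (V\setminus0)\mid\zeta^m=v\}.$$
Resolve it equivariantly for the action $(\zeta,v)\mapsto(t\zeta,t^mv)$ of $\C^*$, without changing the open part $\zeta\neq0$. Over a dense Zariski open cone $U$ we get a smooth projective family $Z_v$ whose open parts $Z^\circ_v=\{\zeta\neq0\}$ form a topological fibre bundle. The $m$-th roots of unity act on each $Z_v$, and we choose an invariant polarization.

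In the primitive part of $H^e(Z_v,\Q)$, let $\HH_\Q$ be the orthogonal complement of the kernel of restriction to $Z_v^\circ$. That kernel consists of Gysin images, so it has no part of type $(e,0)$. Hence $\HH_\Q\otimes\C$ contains $H^{e,0}(Z_v)$. Let $\Pi$ be the tautological $e$-form $\zeta$, and let $\HH$ be the eigenspace of $\HH_\Q\otimes\C$ containing it. After scaling $Q$ we have $Q(\Pi,\Pi)=N$.

A rational $e$-form on $Z_v$ with the same character as $\Pi$ is $(\xi/v)\Pi$ for a rational $m$-canonical form $\xi$ on $M$. It is holomorphic if and only if it is square integrable, that is,
$$\int_M|\xi|^2|v|^{-2\beta}<\infty .$$
This forces $\xi\in V$. Conversely, for almost every $v$ the integral is finite for all $\xi\in V$, because it is locally integrable in $v$. Since $E$ has constant rank, $E_v=\{(\xi/v)\Pi\mid\xi\in V\}$ for all $v\in U$.

Finally, differentiating periods over cycles in $Z^\circ_v$ shows that $\nabla_\xi\Pi$ and $\frac1m(\xi/v)\Pi$ have the same restriction to $Z_v^\circ$. Restriction is injective on $\HH$, so they are equal.
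\end{proof}

\subsection{Variations on cones and their Fourier transforms}
We state here the results on Hodge modules that will be used. Let $A$ be a vector space with coordinates $z_1,\dots,z_d$ and Weyl algebra $D$. We use left $D$-modules and identify them with right modules by means of $dz_1\wedge\dots\wedge dz_d$. A module is \emph{monodromic} if $\sum\partial_{z_i}z_i$ acts locally finitely on it. If a pure polarizable Hodge module $\mathsf M$ is monodromic, it is the direct sum of the eigenspaces $\mathsf M^a$ of this operator, and its Hodge filtration respects the sum \cite[Theorem 1.5]{CD}. We say that elements of $\mathsf M^a$ have \emph{exponent} $a$.

A \emph{constituent} is a simple $D$-submodule $\cM$ of such an $\mathsf M$, not supported at $0$, with the induced filtration. Its exponents lie in one class modulo $\Z$. We write $S(\cM)$ for the lowest nonzero step of its filtration.

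Let $C\subset A$ be a closed irreducible cone. Let $\VV$ be a variation, with top bundle $E$, on a smooth dense Zariski open cone $C^\circ\subset C\setminus0$. Two $E$-valued top forms $u,u'$ on $C^\circ$ give a measure $Q(u,u')$. We denote by $L_a(\VV)$ the space of holomorphic $E$-valued top forms $u$ on $C^\circ$ such that the Lie derivative of $u$ along the Euler field is $au$, and $Q(u,u)$ is finite on bounded sets. For such $u$, the measure $Q(u,u)$ has degree $2a$. Shrinking $C^\circ$ does not change $L_a(\VV)$.

\begin{thm}\label{saito}
{\rm(1)} A constituent is the minimal extension of an irreducible variation $\VV$ on some $C^\circ$. Every irreducible variation on a $C^\circ$ arises in this way.

{\rm(2)} $S(\cM)\cap\cM^a=L_a(\VV)$ for every $a$.

{\rm(3)} For a variation on the complement of a simple normal crossing divisor, the sheaf of square integrable holomorphic $E$-valued top forms is locally free. The coefficients of its sections lie in Deligne's extension with residue eigenvalues in $(-1,0]$. It has local frames whose members have Hodge norms bounded below by a positive constant.

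{\rm(4)} If $a<0$, then $F_p\cM^a=\sum_i\partial_{z_i}F_{p-1}\cM^{a+1}$.
\end{thm}

Part (1) combines Saito's structure theorem \cite[Theorem 3.21]{Sa2}, Deligne's decomposition \cite[1.13]{Del}, and the fact that a regular holonomic module is monodromic exactly when its de Rham complex is locally constant along $\C^*$-orbits \cite{Br}. Parts (2) and (3) are Saito's description of the lowest Hodge piece \cite{Sa3}, in the $L^2$ form proved in \cite{SY} and \cite[\S\S1--2]{SZ}. In (2) we also use that a homogeneous analytic section of a finitely generated graded module is algebraic. Part (4) is the last term of the exact complex in \cite[Theorem 1.1]{CD}.

These references treat rational or real variations, and the statements pass to constituents as follows. By Deligne's decomposition, a constituent is generically a filtered direct summand. The filtration of a module with strict support is recovered from its generic restriction by the formula of \cite[3.2.2]{Sa1}, which respects direct sums. Hence a constituent is a filtered direct summand, and its filtration depends only on $\VV$, up to a shift. For (2) and (3) one may therefore use the real variation $\VV\oplus\overline\VV$, with $\VV$ shifted so as to contain the whole top bundle.

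The \emph{Fourier transform} $\widehat\cM$ of a $D$-module $\cM$ on $V$ is the same vector space, made into a module on $V^*$ by $x_i=\partial_i$ and $\partial/\partial x_i=-v_i$.

\begin{thm}[Chen--Dirks {\cite[Theorem 1.4, Corollary 1.6]{CD}}]\label{fourier}
Let $\mathsf M$ be a monodromic pure Hodge module of weight $w$ on a vector space of dimension $d$, with no integral exponent. Then $\widehat{\mathsf M}$ is a monodromic pure Hodge module of weight $w-d-1$, and
$$F_p\widehat{\mathsf M}^{\,d-a}=F_{p-\lceil a\rceil}\mathsf M^a .$$
This functor is an equivalence, and is its own inverse up to a Tate twist and the map $-1$.
\end{thm}

Consequently the constituents $\cM$ on $V$ with exponents in $\frac1m+\Z$ correspond to the constituents $\widehat\cM$ on $V^*$ with exponents in $\beta+\Z$. We call $(\cM,\widehat\cM)$ a \emph{Fourier pair}. Let $\cM_k$ be the subspace on which $\theta=k-\beta$. As a subspace of $\widehat\cM$ it has exponent $\beta-k$. We shift the indices of the Hodge filtration $\widehat F$ of $\widehat\cM$ so that the theorem reads
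\begin{equation}\label{shear}
\widehat F_p\cM_k=F_{p-k}\cM_k .
\end{equation}
In particular the two filtrations agree on $\cM_0$.

\section{Recovering a Variety from a Special Pseudonorm}
In this section we classify the special pseudonorms whose linear system is large enough.
\smallskip

\noindent{\bf Question:} Why should a special pseudonorm be an integral over a variety?
\smallskip

\noindent{\bf Idea:} Since $N$ is bounded and plurisubharmonic, the $\partial_i\Pi$ are square integrable. So they lie in the lowest Hodge piece of a module on $V$. They also lie in $\cM_0$, where the Fourier transform preserves the filtration. If the lowest piece on $V^*$ meets $\cM_0$ at all, the $\partial_i\Pi$ must belong to it. They then become square integrable forms $x_i\sigma$ on the cone $C$, and $Q(\sigma,\sigma)$ is the measure we want.
\smallskip

The following condition supplies the missing elements of $\cM_0$. It is a variant of the way singularities are concentrated in \cite[Definition 4.1]{CY}.

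\begin{defi}
Let $I(N)$ be prime. We say that (CS) holds at $y\in X_\reg$ if $y$ is an isolated point of the common zero set of
$$\{\xi\in V\mid \operatorname{mult}_y\xi>n/\beta\}.$$
It holds \emph{generically} if it holds on a dense Zariski open set, and \emph{everywhere} if it holds on all of $X_\reg$.
\end{defi}

We first describe homogeneous forms in an affine chart. Let $(\cM,\widehat\cM)$ be a Fourier pair such that $\widehat\cM$ has support $C$. Let $\VV$ be the variation of $\widehat\cM$ and $E_\VV$ its top bundle. For $0\neq\ell\in V$, shrink $C^\circ$ so that $X^\circ=C^\circ/\C^*$ is affine and $\ell$ has no zero on it. We identify $X^\circ$ with an open subset of $X$, and also with the slice $\{\ell=1\}$ of $C^\circ$. A form of exponent $a$ can be written
$$u=\ell^{a}\,\frac{d\ell}{\ell}\wedge u_\ell ,$$
where $u_\ell$ is an $E_\VV$-valued $n$-form on the slice, extended by parallel transport.

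The module $S(\widehat\cM)$ is generated by elements with exponents in $\beta+\Z$. Multiplying them by powers of $\ell$ gives local frames of exponent $\beta$. Hence for $a=\beta$ every holomorphic $u_\ell$ occurs. Computing angular parts, we find
\begin{equation}\label{slice}
u\in L_\beta(\VV)\iff\int_{X^\circ}\Big(\sum_i|x_i/\ell|^2\Big)^{-\beta}Q(u_\ell,u_\ell)<\infty .
\end{equation}

\begin{lemm}\label{generate}
Suppose that {\rm(CS)} holds at $y$ and that $\ell(y)\neq0$. Let $z$ be local coordinates centered at $y$. Let $u_0$ be a square integrable holomorphic $E_\VV$-valued $n$-form on the part of a neighborhood of $y$ lying in $X^\circ$. Then there is $u\in L_\beta(\VV)$ such that $|z|^{-2n}Q(u_\ell-u_0,u_\ell-u_0)$ is integrable near $y$. In particular, if {\rm(CS)} holds generically, then $L_\beta(\VV)$ generates $\omega_{C^\circ}\otimes E_\VV$ at a general point.
\end{lemm}

\begin{proof}
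Let $k$ be the least integer greater than $n/\beta$. Let $\xi_j$ be a basis of the sections in $V$ of multiplicity at least $k$ at $y$. Choose $\delta>0$ with $k(\beta-\delta)\geq n$, and put
$$\psi=(\beta-\delta)\log\sum_j|\xi_j/\ell|^2+\delta\log\sum_i|x_i/\ell|^2 .$$
Let $\chi$ be a cutoff function with small support, equal to $1$ near $y$. As $X\to Y$ is finite, we may take $\chi$ to be, on a neighborhood of its support, the pullback of a smooth function on $\PP$. Then $\bar\partial\chi$ is bounded for the Fubini--Study metric. By (CS), $\psi$ is bounded on the support of $\bar\partial\chi$.

The manifold $X^\circ$ is Stein, $E_\VV$ is Nakano semipositive \cite[Lemma 7.18]{Sch}, and $i\partial\bar\partial\psi$ dominates a positive multiple of the Fubini--Study form. The $L^2$ existence theorem \cite[Th\'eor\`eme 5.1]{Dem} gives $u_1$ with
$$\bar\partial u_1=\bar\partial\chi\wedge u_0,\qquad\int_{X^\circ}e^{-\psi}Q(u_1,u_1)<\infty .$$
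Up to positive constants, $e^{-\psi}$ dominates the weight in \eqref{slice}, and it dominates $|z|^{-2n}$ near $y$. So $u_\ell=\chi u_0-u_1$ is as required. If $y\in X^\circ$, the integrability forces $u_\ell(y)=u_0(y)$.
\end{proof}

The next lemma says that relations among square integrable forms remain true for the corresponding measures, with no extra term on the singular set. It is in the spirit of Kashiwara's work on conjugate $D$-modules \cite{Kas}.

\begin{lemm}\label{pairing}
Let $\cM$ be a constituent on $A$, and let $u_1,\dots,u_r,u'\in S(\cM)$. If $\sum P_iu_i=0$ with $P_i\in D$, then $\sum P_i\,Q(u_i,u')=0$ as a distribution on $A$.
\end{lemm}

\begin{proof}
Let $C$ be the support of $\cM$ and $\VV$ its variation. Choose a polynomial $f$ vanishing on $C\setminus C^\circ$ but not on $C$. On $\{f\neq0\}$, $\cM$ is the direct image of a flat bundle on the closed submanifold $C_f=C\cap\{f\neq0\}$. So $\cM[1/f]$ is generated by the algebraic $\VV$-valued top forms $g$ on $C_f$. The rule $g\mapsto Q(g,u')$ extends to a $D$-linear map from $\cM[1/f]$ to distributions on $\{f\neq0\}$.

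The elements $f^sg$ generate the $D[s]$-module $f^s\cM[1/f][s]$. To $f^sg$ we attach $T_s(g)=|f|^{2s}Q(g,u')$. For $\operatorname{Re}s$ large this is a measure on $A$, and it vanishes along $f=0$ to as high an order as we wish. Any given $D[s]$-linear relation among the $f^sg$ holds among the $T_s(g)$ on $\{f\neq0\}$. By cutting off near $f=0$, it holds on all of $A$ for $\operatorname{Re}s$ large.

We claim that $T_s(g)$ continues holomorphically to a half plane $\operatorname{Re}s>-\epsilon$. Pass to a resolution of $C$ on which $f$ has normal crossings. By Theorem \ref{saito}(3), the density of $T_s(g)$ is locally a finite sum of terms
$$h_s\prod_j|t_j|^{2n_js}\,t_j^{a_j}\,\bar t_j^{\,b_j}(\log|t_j|)^{l_j},\qquad n_j>0,\quad a_j-b_j\in\Z,\quad b_j>-1,$$
with $h_s$ smooth and entire in $s$. Expand a test function in a Taylor series and integrate in polar coordinates. The $j$-th factor then has poles only where $n_js+b_j+1$ is an integer $\leq0$. These points have $s<0$, which proves the claim.

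We thus have a $D[s]$-linear map from $f^s\cM[1/f][s]$ to distributions depending holomorphically on $s$ near $\operatorname{Re}s\geq0$. The hypothesis gives $\sum P_i(f^su_i)\in s\,f^s\cM[1/f][s]$. Hence $\sum P_iT_s(u_i)$ vanishes at $s=0$. By dominated convergence $T_0(u_i)=Q(u_i,u')$.
\end{proof}

\begin{lemm}\label{positive}
Let $(\cM,\widehat\cM)$ be a Fourier pair, let $\VV$ be the variation of $\widehat\cM$, and suppose that $W=L_\beta(\VV)\subset\cM_0$ is nonzero.

{\rm(1)} The map $\C[v_1,\dots,v_d]\otimes W\to\cM$ is injective. In particular $\cM$ has support $V$.

{\rm(2)} Let $\HH$ be the variation of $\cM$. There is a constant $c\neq0$ such that, on a dense Zariski open subset of $V$,
$$\cF\big(Q_\VV(w,w')\big)=c\,Q_\HH(w,w')\qquad\text{for all }w,w'\in W.$$
If $W\subset S(\cM)$, then $c>0$.
\end{lemm}

\begin{proof}
Put $G(w,w')=\cF(Q_\VV(w,w'))$. By \eqref{riesz} this is a locally integrable function on $V$, and at almost every point $G$ is a positive definite hermitian form on $W$. Apply Lemma \ref{pairing} to $\widehat\cM$ and take Fourier transforms. For operators $P_i$ on $V$ and $w_i\in W$ we get
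\begin{equation}\label{linear}
\sum P_iw_i=0\text{ in }\cM\quad\Longrightarrow\quad\sum P_i\,G(w_i,w')=0\text{ for all }w'\in W.
\end{equation}
If the $w_i$ form a basis and the $P_i$ are polynomials in $v$, positivity forces $P_i=0$. This proves (1).

Since $\cM$ is simple, $W$ generates it. By \eqref{linear} and its complex conjugate, the formula
$$G\Big(\sum P_iw_i,\sum R_jw'_j\Big)=\sum P_i\overline{R_j}\,G(w_i,w_j')$$
is a well defined pairing on $\cM$ with values in distributions. On a Zariski open set where $\cM$ is a flat bundle, it extends to local holomorphic sections. Its value on two flat sections is killed by all $\partial_i$ and $\bar\partial_i$, so it is constant. Thus $G$ is a nonzero flat hermitian form on the irreducible local system $\HH$. By Schur's lemma it is a multiple of $Q_\HH$. If $W\subset S(\cM)$, both forms are positive on $W$.
\end{proof}

\begin{defi}
Let $Y\subset\PP$ be an irreducible nondegenerate variety with cone $C$. A \emph{Hodge datum} on $Y$ is an irreducible variation $\VV$ on some $C^\circ$, together with a nonzero holomorphic $E_\VV$-valued top form $\sigma$ of exponent $-\frac1m$, such that
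$$L_\beta(\VV)=V\sigma=\{\xi\sigma\mid\xi\in V\}.$$
Its pseudonorm $N_\sigma$ is $N_\mu$ for $\mu=Q(\sigma,\sigma)$. In an affine chart,
\begin{equation}\label{formula}
N_\sigma(\xi)=\int_{X^\circ}|\xi/\ell|^{2/m}\,Q(\sigma_\ell,\sigma_\ell).
\end{equation}
\end{defi}

The integral is finite because the $x_i\sigma$ lie in $L_\beta(\VV)$. The equality $L_\beta(\VV)=V\sigma$ says that $V$ is a complete adjoint linear system.

\begin{theorem}\label{structure}
{\rm(1)} For every Hodge datum on $Y$, the pseudonorm $N_\sigma$ is special, and $I(N_\sigma)$ is the ideal of $Y$.

{\rm(2)} Let $N$ be a special pseudonorm such that $I(N)$ is prime and {\rm(CS)} holds generically. Then $N=N_\sigma$ for a Hodge datum $(\VV,\sigma)$ on $Y$. The top bundle of $\VV$ has rank one, and $V=H^0(X,H)$.
\end{theorem}

\begin{proof}
(1) Lemma \ref{levy} gives the ideal. Let $(\cM,\widehat\cM)$ be the Fourier pair in which $\widehat\cM$ extends $\VV$. Index the filtrations so that $\widehat F_0=S(\widehat\cM)$, and put $W=V\sigma$. By \eqref{shear},
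$$F_{-1}\cM_k=0\quad(k\leq0),\qquad F_0\cM_k=0\quad(k<0),\qquad F_0\cM_0=W .$$
For $k\geq1$ the exponent $\beta-k$ is negative. Theorem \ref{saito}(4) for $\widehat\cM$ and \eqref{shear} then give $F_q\cM_k=\sum v_iF_q\cM_{k-1}$. Hence $F_{-1}\cM=0$ and $F_0\cM=\C[v]W$. By Lemma \ref{positive}(1), $\cM$ extends a variation $\HH$ on a Zariski open cone in $V$, and the elements $w_i=x_i\sigma$ form a frame of its top bundle.

We have $\partial_jw_i=x_jx_i\sigma=\partial_iw_j$ and $\theta w_j=-\beta w_j$. So $\Pi=m\sum v_iw_i$ satisfies
$$\partial_j\Pi=m(w_j+\theta w_j)=w_j .$$
By Lemmas \ref{positive}(2) and \ref{levy}, we may scale $Q_\HH$ so that $Q_\HH(w_i,w_j)=\partial_i\bar\partial_jN_\sigma$. Then $Q_\HH(\Pi,\Pi)=N_\sigma$ by \eqref{euler}.
\smallskip

(2) \emph{Step 1: the support.} Write $\HH=\bigoplus\HH_j$ as an orthogonal sum of irreducible variations. Then $E=\bigoplus E_j$ and $\Pi=\sum\Pi_j$. We discard the summands with $E_j=0$. The $\partial_i\Pi_j$ span $E_j$, so $\Pi_j\neq0$. Let $\cM^{(j)}$ be the constituent extending $\HH_j$.

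By \eqref{metric}, $N$ is plurisubharmonic on $U$. Being continuous, it is plurisubharmonic on $V$. Its Laplacian therefore has finite mass on bounded sets, and so has $\sum_iQ(\partial_i\Pi,\partial_i\Pi)$. Theorem \ref{saito}(2) gives
$$\partial_i\Pi_j\in S(\cM^{(j)})\cap\cM^{(j)}_0,\qquad \Pi_j=m\sum_i v_i\partial_i\Pi_j\in S(\cM^{(j)}).$$

Let $I_j=\{P\in\C[x]\mid P(\partial)\Pi_j=0\}$. Lemma \ref{pairing} shows that $\bigcap I_j\subset I(N)$. Conversely, let $P\in I(N)$. Applying antiholomorphic derivatives to $P(\partial)N=0$ shows that $P(\partial)\Pi$ is orthogonal to all derivatives of $\Pi$. These span a flat subbundle containing every $E_j$, so they span $\HH$. Hence $P(\partial)\Pi=0$, and $I(N)=\bigcap I_j$.

As $I(N)$ is prime, it equals one of the $I_j$, say $I_1$. Put $\cM=\cM^{(1)}$. Since $\Pi_1$ generates $\widehat\cM$, the support of $\widehat\cM$ is $C$. Let $\VV$ be its variation.

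\emph{Step 2: the lowest pieces.} Index the filtrations so that $F_0=S(\cM)$, and let $\widehat F_p=S(\widehat\cM)$. By Theorem \ref{saito}(2) and \eqref{shear},
$$W:=L_\beta(\VV)=\widehat F_p\cM_0=F_p\cM_0 .$$
Lemma \ref{generate} gives $W\neq0$, so $p\geq0$. On the other hand, $\widehat F_0\cM_0=F_0\cM_0$ contains the elements $w_i=\partial_i\Pi_1$, so $p\leq0$. Thus $W=F_0\cM_0$.

\emph{Step 3: counting dimensions.} The $w_i$ are linearly independent, because $I_1$ contains no nonzero linear form. Together with Lemma \ref{positive}(1) this gives
$$d\leq\dim W\leq\operatorname{rank}E_1\leq\operatorname{rank}E=d .$$
Hence the $w_i$ form a basis of $W$, and $\HH=\HH_1$, $\Pi=\Pi_1$.

Now view the $w_i$ as forms on $C^\circ$. Since $x_jw_i=x_iw_j$, there is a holomorphic form $\sigma$ of exponent $-\frac1m$ with $w_i=x_i\sigma$. So $(\VV,\sigma)$ is a Hodge datum. By Lemma \ref{generate}, $V\sigma$ generates $\omega_{C^\circ}\otimes E_\VV$ at a general point, so $E_\VV$ has rank one. If $\xi\in H^0(X,H)$, then $|\xi|^2$ is bounded by a multiple of $\sum|x_i|^2$. Hence $\xi\sigma\in L_\beta(\VV)=V\sigma$, and $\xi\in V$.

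\emph{Step 4: the formula.} By \eqref{metric} and Lemmas \ref{positive}(2) and \ref{levy}, there is $c>0$ such that
$$\partial_i\bar\partial_jN=Q_\HH(w_i,w_j)=c\,\partial_i\bar\partial_jN_\sigma$$
on a dense open set. By \eqref{euler} and continuity, $N=cN_\sigma$ on $V$. We absorb $c$ into $\sigma$.
\end{proof}

In particular, a pseudonorm as in (2) embeds isometrically in an $L^{2/m}$ space and satisfies the triangle inequality. Neither property was assumed.

\begin{rema}
(CS) cannot be dropped from (2). Take
$$N=|v_1^2+v_2^2|^{1/m}+|v_1^2-v_2^2|^{1/m}.$$
It is special, with finite monodromy and $\Pi=\big((v_1^2+v_2^2)^{1/2m},(v_1^2-v_2^2)^{1/2m}\big)$. In suitable linear coordinates $a,b$ the first component is $(ab)^{1/2m}$, whose derivatives are linearly independent. So $I(N)=0$ is prime. The Levi form of $N$ is smooth and degenerate at $(1,0)$. But by Lemma \ref{levy} and \eqref{riesz}, the Levi form of any $N_\mu$ dominates a positive definite constant form on each bounded set. So $N$ is not of the form $N_\mu$.
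\end{rema}

\section{Existence of Varieties of General Type with a Given Pseudonorm}
We begin by checking that (CS) holds for pluricanonical spaces. A manifold of general type has a canonical model by \cite{BCHM}. By \cite{HM,Ta} there is an integer $r_n$ such that $\varphi_{|rK|}$ is birational for all $r\geq r_n$ and all $n$-dimensional manifolds of general type.

\begin{lemm}\label{range}
Let $M$ be a projective manifold of general type and dimension $n$, with canonical model $M^c$. Let $N$ be the pseudonorm on $H^0(M,mK_M)$.

{\rm(1)} If $m\geq(2n+2)r_n$, then {\rm(CS)} holds generically.

{\rm(2)} Suppose $m=(2n+1)m_0+m'$ with $m'\geq0$, where $m_0K_{M^c}$ and $m'K_{M^c}$ are Cartier and free, and $|m_0K_{M^c}|$ is birational. Then $X=M^c$ and {\rm(CS)} holds everywhere.
\end{lemm}

\begin{proof}
In (1), put $m_0=r_n$ and $m'=m-(2n+1)r_n$, and let $y$ be a general point. In (2), the $m$-canonical morphism of $M^c$ is finite and birational, so $X=M^c$; let $y$ be any smooth point. In both cases the $m_0$-canonical forms $s$ vanishing at $y$ have $y$ as an isolated common zero, and some $m'$-canonical form $s'$ is nonzero at $y$. The forms $s^{2n+1}s'$ have multiplicity at least $2n+1>n/\beta$ at $y$.
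\end{proof}

The degrees used in \cite[Lemmas 4.3, 4.4 and Theorem 4.1]{CY} are all of the form in (2).

\begin{lemm}\label{weight}
Let $N$ be special, with $I(N)$ prime and {\rm(CS)} holding everywhere. Then the $\Q$-line bundle $\frac1mH-K_X$ has a singular metric $e^{-\phi}$ on $X_\reg$ with plurisubharmonic local weights such that
$$N(\xi)=\int_{X_\reg}|\xi|^{2/m}e^{-\phi}\qquad\text{for all }\xi\in V=H^0(X,H).$$
\end{lemm}

\begin{proof}
Let $(\VV,\sigma)$ be given by Theorem \ref{structure}. In local coordinates $z$, and where $\ell\neq0$, write $Q(\sigma_\ell,\sigma_\ell)=e^{-\phi}|dz|^2$. The integrand of \eqref{formula} does not depend on $\ell$ or $z$. So these functions $\phi$ are the local weights of a metric on $\frac1mH-K_X$, and the formula for $N$ holds. Since the line bundle $E_\VV$ is semipositive, $\phi$ is plurisubharmonic on the Zariski open set where $\VV$ is defined and $\sigma\neq0$.

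Let $y$ be a general point of a prime divisor in the complement of that set. Choose $\ell$ with $\ell(y)\neq0$. By Theorem \ref{saito}(3), the square integrable $E_\VV$-valued $n$-forms near $y$ are the holomorphic multiples of one form $u_0$ with $Q(u_0,u_0)\geq c|dz|^2$, $c>0$. Since $\ell\sigma\in L_\beta(\VV)$, we have $\sigma_\ell=gu_0$ with $g$ holomorphic. Lemma \ref{generate} gives $\xi\in V$ such that $|z|^{-2n}|(\xi/\ell)g-1|^2$ is integrable near $y$. Hence $g(y)\neq0$, and $\phi$ is bounded above near $y$.

So $\phi$ extends plurisubharmonically across the general points of all divisors. It then extends across the remaining set, which has codimension at least two.
\end{proof}

\begin{theorem}\label{inequality}
Let $N$ be special, with $I(N)$ prime and {\rm(CS)} holding everywhere. Then
$$mK_X\cdot H^{n-1}\leq H^n .$$
Equality holds if and only if there is a flat hermitian line bundle $P$ on $X_\reg$ such that $H|_{X_\reg}\cong mK_{X_\reg}+P$ and $(V,N)$ is $H^0(X_\reg,mK_{X_\reg}+P)$ with the pseudonorm $\int|\cdot|^{2/m}$.
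\end{theorem}

\begin{proof}
Choose $r$ with $rH$ very ample, and let $\omega$ be the Fubini--Study form of the embedding. As $X$ is normal, a general complete intersection $\Gamma$ of $n-1$ members of $|rH|$ is a smooth connected complete curve in $X_\reg$. Let $T\geq0$ be the curvature current of the metric in Lemma \ref{weight}. Then
$$r^{n-1}\big(\tfrac1mH-K_X\big)\cdot H^{n-1}=\int_\Gamma T\geq0 .$$
If equality holds, averaging over $\Gamma$ gives $\int_{X_\reg}T\wedge\omega^{n-1}=0$, so $T=0$. Then $e^{-m\phi}$ is a flat metric on $P=H-mK_{X_\reg}$, and Lemma \ref{weight} gives the description of $(V,N)$. The converse holds because a flat bundle has degree zero on $\Gamma$.
\end{proof}

We can now answer the existence problem. We write $\rho:\widetilde X\to X$ for a desingularization which is an isomorphism over $X_\reg$.

\begin{theorem}\label{main}
Let $N$ be a pseudonorm on $V$ such that $I(N)$ is prime and {\rm(CS)} holds everywhere. The following are equivalent.

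{\rm(a)} $(V,N)$ is linearly isometric to $\big(H^0(M,mK_M),\int_M|\cdot|^{2/m}\big)$ for a projective manifold $M$ whose $m$-canonical map is birational.

{\rm(b)} $N$ is special, and $H^0(\widetilde X,mK_{\widetilde X}-\rho^*H)\neq0$.

\noindent When they hold, one can take $M=\widetilde X$, and $X$ is its canonical model.
\end{theorem}

\begin{proof}
Assume (a). By Theorem \ref{necessary}, $N$ is special and $Y$ is the $m$-canonical image of $M$. So $\widetilde X$ is birational to $M$, and $\rho^*H$ is the moving part of $|mK_{\widetilde X}|$. This gives (b).

Assume (b), and let $s$ be a nonzero section of $mK_{\widetilde X}-\rho^*H$. The effective divisor $\rho_*\operatorname{div}(s)$ has degree $mK_X\cdot H^{n-1}-H^n$. By Theorem \ref{inequality} this degree is at most zero. Hence $\operatorname{div}(s)$ is exceptional, and we are in the case of equality.

On $X_\reg$, $s$ is then a nowhere vanishing section of the flat bundle $-P$, so $\log|s|$ is pluriharmonic. It is constant on each curve $\Gamma$ as above. For large $r$, two general points lie on such a curve. So $|s|$ is constant, and we scale $s$ so that $|s|=1$. The map
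$$V\to H^0(\widetilde X,mK_{\widetilde X}),\qquad\xi\mapsto s\,\rho^*\xi,$$
now preserves pseudonorms. It is onto: an $m$-canonical form divided by $s$ is a section of $H$ on $X_\reg$, and $H^0(X_\reg,H)=H^0(X,H)=V$. The $m$-canonical map of $\widetilde X$ is therefore the birational morphism $\widetilde X\to Y$. Finally, $mK_X\sim H$ is ample and $\operatorname{div}(s)$ is effective and exceptional, so $X$ is the canonical model.
\end{proof}

The second condition in (b) depends only on the ideal $I(N)$. By Lemma \ref{levy}, an infinite dimensional family of pseudonorms shares that ideal. When the condition holds, exactly one of them is special, up to a constant, and it is the pluricanonical one.

For $m=2$ and weight one, no condition on the canonical class is needed. Call $N$ \emph{special K\"ahler} if it is special with $\HH=\HH_\Q\otimes\C$, where $\HH_\Q$ is a polarized rational variation of type $(1,0)+(0,1)$. This is the structure on the base of a conical algebraic integrable system \cite{Fr}.

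\begin{theorem}\label{royden}
Let $m=2$, and let $N$ be a pseudonorm such that $I(N)$ is prime and {\rm(CS)} holds generically. Then $N$ is special K\"ahler if and only if $(V,N)$ is isometric to the space of integrable holomorphic quadratic differentials, with its $L^1$ norm, on a Riemann surface of finite type.
\end{theorem}

\begin{proof}
For a space of quadratic differentials, take $\HH_\Q$ to be the anti-invariant first cohomology of the double cover $\zeta^2=v$, and $\Pi=\zeta$. The computation in Theorem \ref{necessary} shows that $N$ is special K\"ahler. This is the well known structure on the base of the Hitchin system \cite{Hi}.

Conversely, let $N$ be special K\"ahler. By Step 3 of the proof of Theorem \ref{structure}, one irreducible summand $\HH_1$ contains the whole top bundle. Any nonzero rational subvariation meets the top bundle. So it contains $\HH_1+\overline{\HH}_1=\HH$, and $\HH_\Q$ is simple.

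Let $\mathsf M$ be the Hodge module extending $\HH_\Q$. In this proof we do not shift any filtration. Then $\mathsf M$ has weight $d+1$, lowest piece $F_{-1}$, and exponents in $\frac12+\Z$. By Theorem \ref{fourier}, $\widehat{\mathsf M}$ is simple of weight $0$, so it has strict support $C$. It extends a rational variation $\VV_\Q$ of weight $-n-1$.

Lemma \ref{generate} applies to every constituent of $\widehat{\mathsf M}$. So the lowest piece of $\widehat{\mathsf M}$ is generated, at a general point, by its elements of exponent $\beta$. On these elements Theorem \ref{fourier} shifts the filtration by $d$. Hence the lowest piece is $F_{d-1}$, and its part of exponent $\beta$ is $F_{-1}\mathsf M_0=V\sigma$. Thus the top bundle of $\VV_\Q$ has rank one.

For left modules, direct image under a closed embedding raises the index of the filtration by the codimension, which here is $d-n-1$. So the top bundle of $\VV_\Q$ is $F_n=F^{-n}$, and it has type $(-n,-1)$. By Hodge symmetry the type $(-1,-n)$ also occurs, so $-1\leq-n$ and $n=1$. Then $\VV_\Q$ has the single type $(-1,-1)$. It therefore has rank one and monodromy in $\{\pm1\}$.

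It follows that $q_\xi=(\xi/\ell)\sigma_\ell^2$ is a single valued quadratic differential on $X^\circ$, and after scaling $N(\xi)=\int|q_\xi|$. Being integrable, $q_\xi$ has at most simple poles on $X$. At a general point of a curve the vanishing orders of $V$ are $0,\dots,d-1$. So generic (CS) means $d\geq4$, and then (CS) holds everywhere. By Lemma \ref{weight}, the $q_\xi$ have no common zero. Hence $H=2K_X+B$ for a reduced divisor $B$, and $V=H^0(X,2K_X+B)$. This is the space of integrable holomorphic quadratic differentials on $X\setminus B$.
\end{proof}

\begin{rema}
Two cases of the existence problem are not settled here. First, when $|mK|$ has base points on the canonical model, (CS) may fail at some smooth points of $X$. Theorem \ref{structure} still applies for $m\geq(2n+2)r_n$, but Theorem \ref{main} need not. Second, a Hodge datum is the kind of structure that the canonical bundle formula \cite{FM} attaches to an Iitaka fibration. We do not decide which Hodge data come from actual fibrations with fibres of positive dimension.
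\end{rema}

\end{document}
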